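\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Reel}{Re}
\DeclareMathOperator{\peg}{peg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Averages of singular series, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

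\subjclass[2020]{11P32, 11N37, 11K65}
\keywords{Singular series, Euler product, moments, limiting distribution,
Bateman--Horn conjecture, Poisson distribution}

\begin{abstract}
  We give a short proof of Kowalski's theorems on the moments and the
  limiting distribution of the singular series for prime $k$-tuples.
  The Euler product is written as a telescoping series, which can be
  averaged term by term because two distinct integers are congruent
  modulo $p$ with probability at most $1/p$. No information on the
  distribution of primes is needed, and no modulus grows with the range
  of summation. The same argument yields Kowalski's conditional Poisson
  law for polynomial prime patterns.
\end{abstract}

\maketitle

\section{Introduction}

Conjectures on patterns of primes usually predict an asymptotic formula
whose leading constant is an Euler product. To apply such a conjecture
to many patterns at once, one must know how this product behaves on
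average. The basic example is attached to a $k$-tuple
$\hh=(h_1,\ldots,h_k)$ of distinct positive integers. Write $\nu_p(\hh)$
for the number of classes modulo $p$ that the $h_i$ occupy, and put
$$
s_p(\hh)=\Bigl(1-\frac{\nu_p(\hh)}{p}\Bigr)\Bigl(1-\frac1p\Bigr)^{-k},
\qquad \Sg(\hh)=\prod_p s_p(\hh).
$$
The \emph{singular series} $\Sg(\hh)$ is the constant in the
Hardy--Littlewood conjecture for the integers $n$ making all the $n+h_i$
prime. Gallagher~\cite{gallagher} proved that its mean value is $1$, and
Kowalski~\cite[Th.~1.1 and~1.2]{kowalski} extended this as follows.
Here $\sum^*_{|\hh|\leq H}$ runs over the $k$-tuples of distinct
integers in $[1,H]$, and $0^m=0$ whenever $\Reel(m)\geq 0$, as
in~\cite{kowalski}.

\begin{theorem}[Kowalski]\label{th-moments}
  For every $k\geq 1$ and every $m\in\Cc$ with $\Reel(m)\geq 0$, we have
$$
\lim_{H\to+\infty}\frac{1}{H^k}\sideset{}{^*}\sum_{|\hh|\leq H}\Sg(\hh)^m
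=\mu_k(m),\qquad
\mu_k(m)=\prod_p\Bigl(\frac{1}{p^k}
\sum_{\hh\in(\Zz/p\Zz)^k}s_p(\hh)^m\Bigr).
$$
If $m$ is a positive integer, then $\mu_k(m)=\mu_m(k)$ and
$\mu_1(m)=\mu_k(1)=1$.
\end{theorem}

\begin{theorem}[Kowalski]\label{th-law}
  For every $k\geq 1$, there is a probability measure $\mathcal{L}_k$ on
  $[0,+\infty[$ such that
$$
\lim_{H\to+\infty}\frac{1}{H^k}\sideset{}{^*}\sum_{|\hh|\leq H}\Phi(\Sg(\hh))
=\int\Phi\,d\mathcal{L}_k
$$
for all bounded continuous functions $\Phi$ on $\Rr$. Moreover,
$\mu_k(m)=\int t^m\,d\mathcal{L}_k(t)$ for $\Reel(m)\geq 0$.
\end{theorem}

Our purpose is to give a simpler proof of these results. It rests on the
identity
\begin{equation}\label{eq-idea}
\Sg=1+\sum_p\,(s_p-1)\prod_{q<p}s_q.
\end{equation}
Each term is periodic in $\hh$. The product over $q<p$ is at most a
power of $\log p$, and the mean of $|s_p-1|$ is $O(p^{-2})$
\emph{for every $H$}. So the series may be averaged term by term, and
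the same holds with $s_p^m$ in place of $s_p$.

Let us compare this with earlier arguments. Following Gallagher,
Kowalski expands the product as a sum over squarefree integers. He
bounds its tail by sums of multiplicative functions, and proves
quantitative equidistribution to all squarefree moduli up to $H^{1/2}$.
He then estimates the growth of $\mu_k(m)$ in order to deduce
Theorem~\ref{th-law} by the method of moments.

The simplest earlier proof known to us in the case $m=1$ is
Ford's~\cite{ford}. He cuts the product at $\frac12\log H$, controls the
large primes by bounding the number of prime factors of
$\prod_{i<j}(h_i-h_j)$, and estimates the product of the small primes in
order to count tuples to a modulus growing with $H$.
Pintz~\cite{pintz1,pintz2} uses such a cut one coordinate at a time, and
also obtains upper bounds for higher moments. This method can be adapted
to Theorems~\ref{th-moments} and~\ref{th-law}, but one must then add an
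estimate for the mean of a single factor, to see that the product
$\mu_k(m)$ converges. By~(\ref{eq-idea}), the estimate for a single
factor is already enough, and Ford's three steps can be dropped.

The ingredients themselves are standard. Approximating by periodic
functions, with a tail that is uniformly small on average, is a
classical scheme; see for instance~\cite{erdos-wintner}
and~\cite[Lemma~20]{poonen-stoll}. The identity~(\ref{eq-idea}) groups
the terms of the usual expansion by their largest prime factor.
Kuperberg~\cite[\S 2]{kuperberg} also reduces to pairs of coordinates to
obtain upper bounds uniform in $H$. The random model and the
computations of local means below are taken from~\cite{kowalski}. Our
contribution is the way the limit is exchanged with the product. We do
not recover the power-saving error term, or the growth estimate for
$\mu_k(m)$, which~\cite{kowalski} obtains in addition to these theorems.

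\medskip

The method also applies to polynomial patterns. A family
$\ff=(f_1,\ldots,f_m)$ of distinct, non-constant, irreducible
polynomials in $\Zz[X]$ is called \emph{primitive} if each $f_j$ has
content $1$ and positive leading coefficient. An integer $n\geq 1$ is an
\emph{$\ff$-seed} if all the $f_j(n)$ are prime, and $\pi(N;\ff)$ counts
the seeds up to $N$. Let $\peg(\ff)$ be the product of the degrees of
the $f_j$, and $c(\ff)$ the sum of their heights (the height being the
largest absolute value of a coefficient). Let $\nu_p(\ff)$ be the number
of zeros of $f_1\cdots f_m$ modulo $p$, and
$$
\Sg(\ff)=\prod_p\Bigl(1-\frac{\nu_p(\ff)}{p}\Bigr)\Bigl(1-\frac1p\Bigr)^{-m}.
$$
We take as known the classical fact behind this
definition~\cite{bateman-horn}: the product converges when the primes
are taken in increasing order, and it is zero only if one of its factors
is zero. The third theorem of~\cite{kowalski} is the following.

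\begin{theorem}[Kowalski]\label{th-poisson}
  Suppose that every primitive family $\bg=(g_1,\ldots,g_\ell)$ with
  $\Sg(\bg)\neq 0$ satisfies
\begin{equation}\label{eq-bh}
\pi(N;\bg)=\frac{\Sg(\bg)}{\peg(\bg)}\frac{N}{(\log N)^{\ell}}
\Bigl(1+O\Bigl(\frac{c(\bg)^{\eps}}{\log N}\Bigr)\Bigr)
\end{equation}
for all $N\geq 2$ and $\eps>0$, with an implied constant depending only
on $\eps$ and the degrees of the $g_j$. Fix a primitive family
$\ff=(f_1,\ldots,f_m)$ with $\Sg(\ff)\neq 0$, and put
$\delta_N=\peg(\ff)\Sg(\ff)^{-1}(\log N)^m$. Then, for all $\lambda>0$
and all integers $r\geq 0$,
$$
\lim_{N\to+\infty}\frac1N\bigl|\{n\leq N\,\mid\,
\pi(n+\lambda\delta_N;\ff)-\pi(n;\ff)=r\}\bigr|
=e^{-\lambda}\frac{\lambda^r}{r!}.
$$
\end{theorem}

As in~\cite{kowalski}, the proof follows Gallagher's reduction to an
average of singular series. Here, however, we need neither a
renormalization of the Euler products by splitting data of number
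fields, nor a classification of degenerate tuples by graphs.

Section~\ref{sec-proba} contains the general statement on Euler
products. Theorems~\ref{th-moments} and~\ref{th-law} are proved in
Section~\ref{sec-tuples}, and Theorem~\ref{th-poisson} in
Section~\ref{sec-poisson}.

\medskip

\textbf{Notation.} The letters $p$ and $q$ denote primes, $H$ is a
positive integer, and $|A|$ is the cardinality of a set $A$. The
constants implied by $O(\cdot)$ and $\ll$ may depend on $k$, $m$, $\ff$
and $\lambda$, but never on $p$, $\hh$, $H$ or $N$. A product
$\prod u_p$ converges absolutely if $\sum|u_p-1|<+\infty$.

\section{A probabilistic statement on Euler products}\label{sec-proba}

Fix $k\geq 1$, and sets $\Omega_H\subset\{1,\ldots,H\}^k$ such that
$|\Omega_H|\sim H^k$ as $H\to+\infty$. We write
$$
\E_H(\varphi)=\frac{1}{H^k}\sum_{\hh\in\Omega_H}\varphi(\hh).
$$
Let $\E_\infty$ be the expectation on
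$\Omega_\infty=\prod_p(\Zz/p\Zz)^k$, with the product of the uniform
probability measures. A function $\varphi$ of the reductions of $\hh$
modulo a fixed finite set of primes is defined on all these spaces, and
\begin{equation}\label{eq-crt}
\lim_{H\to+\infty}\E_H(\varphi)=\E_\infty(\varphi).
\end{equation}
This is the Chinese Remainder Theorem, since $\varphi$ is bounded and
periodic, and $\Omega_H$ omits only $o(H^k)$ points of the cube.

\begin{proposition}\label{pr-euler}
  For each prime $p$, let $u_p:(\Zz/p\Zz)^k\to\Cc$ be a function. Assume
  that there are constants $C\geq 1$ and $\eta>0$ such that
\begin{equation}\label{eq-hyp}
|u_p|\leq 1+\frac{C}{p},\qquad \E_H(|u_p-1|)\leq\frac{C}{p^{1+\eta}}
\end{equation}
for all $p$ and $H$. Then $U=\prod_p u_p$ converges absolutely on each
$\Omega_H$, and almost surely on $\Omega_\infty$. For every Lipschitz
function $\Phi:\Cc\to\Cc$, we have
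$$
\lim_{H\to+\infty}\E_H(\Phi(U))=\E_\infty(\Phi(U)),
$$
and in particular
$$
\lim_{H\to+\infty}\E_H(U)=\E_\infty(U)=\prod_p\E_\infty(u_p).
$$
\end{proposition}

\begin{proof}
  By~(\ref{eq-crt}), the bounds~(\ref{eq-hyp}) also hold for $H=\infty$.
  So $\sum_p|u_p-1|$ has finite mean for each $H\leq\infty$, which gives
  the absolute convergence.

  Put $U_{<y}=\prod_{q<y}u_q$. Let $p$ be a prime and
  $\sigma=1+1/\log p$. For $q<p$, we have $q^{-1}\leq 3q^{-\sigma}$, and
  hence, by Bernoulli's inequality,
$$
|U_{<p}|\leq\prod_{q<p}(1+q^{-\sigma})^{3C}
\leq\zeta(\sigma)^{3C}\leq(1+\log p)^{3C}.
$$
The telescoping identity $U-U_{<y}=\sum_{p\geq y}(u_p-1)U_{<p}$ therefore
gives
\begin{equation}\label{eq-tail}
\E_H(|U-U_{<y}|)\leq C\sum_{p\geq y}\frac{(1+\log p)^{3C}}{p^{1+\eta}}
\qquad\text{for all }H\leq\infty.
\end{equation}
The right-hand side does not depend on $H$, and tends to $0$ as
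$y\to+\infty$. Thus $\E_H(\Phi(U_{<y}))\to\E_H(\Phi(U))$ uniformly for
$H\leq\infty$. For each fixed $y$, we have
$\E_H(\Phi(U_{<y}))\to\E_\infty(\Phi(U_{<y}))$ by~(\ref{eq-crt}), and the
first limit follows. For the second, take $\Phi(z)=z$ and let
$y\to+\infty$ in $\E_\infty(U_{<y})=\prod_{p<y}\E_\infty(u_p)$, which
holds by independence.
\end{proof}

\section{Moments and distribution of singular series for $k$-tuples}
\label{sec-tuples}

In this section, $\Omega_H$ is the set of $k$-tuples of distinct
integers in $[1,H]$. We check~(\ref{eq-hyp}). Since $1\leq\nu_p\leq k$,
we have
$$
s_p=1+\frac{k-\nu_p}{p}+O\Bigl(\frac{1}{p^2}\Bigr).
$$
Now $k-\nu_p(\hh)$ is at most the number of pairs $i<j$ with
$h_i\equiv h_j\pmod p$. Given $h_i$, at most $\lceil H/p\rceil-1<H/p$
\emph{other} integers in $[1,H]$ are congruent to it; note that this
remains true for $p>H$. Hence $\E_H(k-\nu_p)\leq\binom{k}{2}p^{-1}$, and
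so
\begin{equation}\label{eq-local}
|s_p-1|\ll p^{-1},\qquad \E_H(|s_p-1|)\ll p^{-2}.
\end{equation}
Proposition~\ref{pr-euler} thus applies to $u_p=s_p$. The product
$\prod s_p$ is $\Sg$ on $\Omega_H$, and we denote it by $Z$ on
$\Omega_\infty$.

\begin{proof}[Proof of Theorem~\ref{th-moments}]
  The values of $s_p$ lie in $[0,2^k]$. The function $t\mapsto t^m$ is
  bounded on this interval and differentiable at $1$, so
  $|s_p^m-1|\ll|s_p-1|$. By~(\ref{eq-local}),
  Proposition~\ref{pr-euler} applies to $u_p=s_p^m$. Wherever
  $\prod s_p$ converges absolutely, we have
  $\prod s_p^m=(\prod s_p)^m$: both sides vanish if some $s_p$ does, and
  otherwise $\sum\log s_p$ converges. Therefore
\begin{equation}\label{eq-moment}
\lim_{H\to+\infty}\E_H(\Sg^m)=\E_\infty(Z^m)
=\prod_p\E_\infty(s_p^m)=\mu_k(m).
\end{equation}

For the symmetry we repeat Kowalski's argument. Let $m\geq 1$ be an
integer, and choose $h_1,\ldots,h_k,x_1,\ldots,x_m$ independently and
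uniformly in $\Zz/p\Zz$. Given $\hh$, the probability that all the $x_j$
avoid all the $h_i$ is $(1-\nu_p(\hh)/p)^m$. So
$$
\E_\infty(s_p^m)=\Bigl(1-\frac1p\Bigr)^{-km}\,
\Prob(h_i\neq x_j\text{ for all }i,j),
$$
which is symmetric in $k$ and $m$. Finally, $s_p=1$ when $k=1$. Hence
$\mu_1(m)=1$, and $\mu_k(1)=1$ by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-law}]
  Let $\mathcal{L}_k$ be the law of $Z$; its moments are given
  by~(\ref{eq-moment}). Proposition~\ref{pr-euler} shows that
  $\E_H(\Phi(\Sg))\to\int\Phi\,d\mathcal{L}_k$ for every bounded
  Lipschitz function $\Phi$ on $\Rr$ (extend it to $\Cc$ as
  $\Phi(\Reel z)$). For probability measures on $\Rr$, convergence
  against bounded Lipschitz functions implies convergence against all
  bounded continuous functions~\cite[Th.~11.3.3]{dudley}. Since
  $|\Omega_H|\sim H^k$, this proves the theorem.
\end{proof}

\section{Poisson distribution for polynomial patterns}\label{sec-poisson}

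Fix a primitive family $\ff$ with $\Sg(\ff)\neq 0$. Let
$F=f_1\cdots f_m$ and $d=\deg F$, and consider the resultant
$$
R(T)=\Res_X(F(X),F(X+T))\in\Zz[T].
$$
It has degree $d^2$, and its roots are the differences of the complex
roots of $F$. The set $D$ of its integer roots is finite, is stable
under $t\mapsto -t$, and contains $0$.

We say that a $k$-tuple $\hh$ is \emph{separated} if $h_i-h_j\notin D$
for all $i\neq j$. In that case no two of the $F(X+h_i)$ have a common
root, so the family
$$
\ff\odot\hh=(f_j(X+h_i))_{1\leq i\leq k,\ 1\leq j\leq m}
$$
is primitive. From now on, $\Omega_H$ is the set of separated $k$-tuples
in $\{1,\ldots,H\}^k$; it has $H^k+O(H^{k-1})$ elements. We need two
auxiliary results, of which the first is unconditional and is also
proved in~\cite[\S 5]{kowalski}.

\begin{proposition}\label{pr-poly}
  For every $k\geq 1$, we have $\E_H(\Sg(\ff\odot\hh))\to\Sg(\ff)^k$ as
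  $H\to+\infty$.
\end{proposition}

\begin{lemma}\label{lm-close}
  Assume~\emph{(\ref{eq-bh})}, and fix an integer $t\geq 1$. For
  $x\geq 2$, the number of $n\leq x$ such that $n$ and $n+t$ are both
  $\ff$-seeds is $\ll_t x(\log x)^{-m-1}$.
\end{lemma}

Families with vanishing singular series are not covered
by~(\ref{eq-bh}), but they are harmless. If $\bg$ is primitive and
$\Sg(\bg)=0$, then $\nu_p(\bg)=p$ for some $p$. Every $\bg$-seed $n$ then
satisfies $g_j(n)=p$ for some $j$, so that
\begin{equation}\label{eq-zero}
\pi(N;\bg)\leq\sum_j\deg g_j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-poisson}]
  Put $H=\lfloor\lambda\delta_N\rfloor$. Choose $n$ uniformly in
  $\{1,\ldots,N\}$, and write $\E$ and $\Prob$ for the corresponding
  expectation and probability. Let $I$ be the set of integers
  $h\in[1,H]$ such that $n+h$ is an $\ff$-seed. We must find the limiting
  law of $W=|I|$.

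  Let $W_k$ be the number of separated $k$-tuples with entries in $I$.
  Then
$$
\E(W_k)=\frac1N\sum_{\hh\in\Omega_H}\pi(N;\ff\odot\hh).
$$
The family $\ff\odot\hh$ has $km$ members, with
$\peg(\ff\odot\hh)=\peg(\ff)^k$ and
$c(\ff\odot\hh)\ll H^d\ll(\log N)^{md}$. We apply~(\ref{eq-bh}) with
$\eps=1/(2md)$, or~(\ref{eq-zero}) when the singular series vanishes.
As singular series are non-negative, this gives
$$
\E(W_k)=(1+o(1))\frac{H^k\,\E_H(\Sg(\ff\odot\hh))}{\peg(\ff)^k(\log N)^{km}}
+O\Bigl(\frac{H^k}{N}\Bigr).
$$
By Proposition~\ref{pr-poly} and the choice of $H$, we get
$\E(W_k)\to\lambda^k$ for every $k\geq 1$.

We compare $W_k$ with $(W)_k=W(W-1)\cdots(W-k+1)$, the number of
$k$-tuples of distinct elements of $I$. They are equal outside the event
$B$ that two distinct elements of $I$ differ by an element of $D$. An
integer lies in at most $H$ of the intervals $]n,n+H]$, so
Lemma~\ref{lm-close}, applied with $x=N+H$ to each positive $t\in D$,
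yields
$$
\Prob(B)\ll H(\log N)^{-m-1}\ll(\log N)^{-1}.
$$
If we build a separated tuple entry by entry, each entry rules out at
most $|D|$ values for the later ones. Hence
$W_k\geq\max(0,W-k|D|)^k$, and so $W^k\ll 1+W_k$. With $2k$ in place of
$k$, this shows that $\E(W^{2k})$ is bounded. By Cauchy's inequality,
$$
0\leq\E((W)_k-W_k)\leq\E(W^k\mathbf{1}_B)
\leq\E(W^{2k})^{1/2}\,\Prob(B)^{1/2}\to 0.
$$

Thus $\E((W)_k)\to\lambda^k$ for all $k$, and we conclude in the usual
way. By the Bonferroni inequalities, the partial sums of
$\sum_{j\geq 0}(-1)^j(W)_{r+j}/(r!\,j!)$ are alternately upper and lower
bounds for $\mathbf{1}_{\{W=r\}}$. Taking expectations, and letting first
$N$ and then the number of terms tend to infinity, we obtain
$\Prob(W=r)\to e^{-\lambda}\lambda^r/r!$.
\end{proof}

It remains to prove the two auxiliary results.

\begin{proof}[Proof of Proposition~\ref{pr-poly}]
  Let $A_p$ be the set of zeros of $F$ in $\Zz/p\Zz$, and $a_p=|A_p|$.
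  Since $F$ has content $1$ and $\Sg(\ff)\neq 0$, we have
  $a_p\leq\min(d,p-1)$. Put
$$
b_p(\hh)=\Bigl|\bigcup_{i=1}^k(A_p-h_i)\Bigr|,\qquad
u_p=\Bigl(1-\frac{b_p}{p}\Bigr)\Bigl(1-\frac{a_p}{p}\Bigr)^{-k}.
$$
For $\hh\in\Omega_H$ we have $b_p(\hh)=\nu_p(\ff\odot\hh)$, so a
comparison of partial products gives
$\Sg(\ff\odot\hh)=\Sg(\ff)^k\prod_p u_p(\hh)$. Moreover,
$$
u_p=1+\frac{ka_p-b_p}{p}+O\Bigl(\frac{1}{p^2}\Bigr),\qquad
0\leq ka_p-b_p\leq kd.
$$

If $\hh\in\Omega_H$ and $b_p(\hh)<ka_p$, then two of the sets $A_p-h_i$
meet. So for some $i<j$, the difference $t=h_i-h_j$ reduces modulo $p$ to
an element of $A_p-A_p$, a set of size at most $d^2$. It follows that
$$
\E_H(ka_p-b_p)\ll\frac1p+\frac1H.
$$
For such a $t$, the polynomials $F(X)$ and $F(X+t)$ also have a common
zero modulo $p$. Hence $p$ divides $R(t)$, which is non-zero because
$\hh$ is separated, and therefore $p\ll H^{d^2}$. So either
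$\E_H(ka_p-b_p)=0$, or $1/H\ll p^{-1/d^2}$. In both cases
$\E_H(ka_p-b_p)\ll p^{-1/d^2}$, and~(\ref{eq-hyp}) holds with
$\eta=1/d^2$.

Finally, for a uniformly random $\hh\in(\Zz/p\Zz)^k$, each $x\in\Zz/p\Zz$
lies outside $\bigcup_i(A_p-h_i)$ with probability $(1-a_p/p)^k$.
Averaging over $x$ gives $\E_\infty(u_p)=1$. Proposition~\ref{pr-euler}
now shows that $\E_H(\prod_p u_p)\to 1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-close}]
  The integers in question are the seeds of the primitive family $\bg$
  formed by the distinct polynomials among the $f_j(X)$ and $f_j(X+t)$.
  This family has at least $m+1$ members. Otherwise we would have
  $F(X+t)=F(X)$, which is impossible for a non-constant polynomial. The
  bound now follows from~(\ref{eq-bh}) if $\Sg(\bg)\neq 0$, and
  from~(\ref{eq-zero}) if $\Sg(\bg)=0$.
\end{proof}

\begin{example}
  For twin primes, $\ff=(X,X+2)$, we find $R(T)=T^2(T^2-4)$ and
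  $D=\{-2,0,2\}$. Lemma~\ref{lm-close} is then needed only for $t=2$,
  where $\bg=(X,X+2,X+4)$ has the single seed $3$. This recovers the
  observation in~\cite[\S 5]{kowalski} that degenerate tuples are
  trivially negligible for this pattern.
\end{example}

\end{document}
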